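\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\eee}{{\rm e}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\Id}{{\rm Id}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\allowdisplaybreaks

\begin{document}

\title{\bf Large deviations for random projections\\ of arbitrary convex bodies}
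\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Let $X^{(n)}$ be an isotropic log-concave random vector in $\R^n$, for instance a uniform point in a convex body, and let $\mu_{\Theta^{(n)}}$ be the projection of its distribution along a uniformly chosen orthonormal $k$-frame, with $k$ fixed. We prove that the random measures $\mu_{\Theta^{(n)}}$ satisfy a large deviation principle at speed $n$ if and only if the set of all $k$-dimensional marginals of $X^{(n)}$ converges to a limit set $\cL$, which always happens along subsequences. The rate function at $\nu$ is the least value of $-\frac12\log\det(\Id-BB^*)$ over all representations of $\nu$ as the law of
\[
B\xi+(\Id-BB^*)^{1/2}Z,
\]
where the law of $\xi$ belongs to $\cL$ and $Z$ is an independent standard Gaussian vector. No independence or symmetry of the coordinates is assumed. For general isotropic vectors, we show that this description is valid precisely when quadratic forms of $X^{(n)}$ concentrate weakly. We compute the rate function for $1$-symmetric convex bodies, for the simplex, and for i.i.d.\ coordinates with finite variance.
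\end{abstract}

\section{Introduction and main results}

Most low-dimensional marginals of a high-dimensional convex body are nearly Gaussian. This is Klartag's central limit theorem \cite{K2007}, which builds on ideas of Sudakov \cite{Sud} and of Diaconis and Freedman \cite{DF}; the optimal Kolmogorov distance for a typical one-dimensional marginal was recently found in \cite{K2026}. Large deviations, in contrast, depend on the body. For the projection of a random \emph{point} they were studied by Gantert, Kim, and Ramanan \cite{GKR}, by Alonso-Guti\'errez, Prochno, and Th\"ale \cite{APT}, and by Kim, Liao, and Ramanan \cite{KLR}; see the survey \cite{Psurvey}. A different question is how many directions give a prescribed non-Gaussian marginal \emph{distribution}. Johnston, Kabluchko, and Prochno \cite{JKP} answered it for one-dimensional marginals of the cube and the discrete cube by proving a large deviation principle (LDP) on the space of probability measures. Kabluchko and Prochno \cite{KP} extended this to $k$-dimensional marginals of $\ell_p^n$-balls and of vectors with i.i.d.\ symmetric coordinates having moments of all orders, and Kaufmann, Sambale, and Th\"ale \cite{KST} treated $p$-radial distributions on $\ell_p^n$-balls. These are the strongest results on the question that we know of. All of them go through a reduction to independent coordinates, for which a direction is atypical because a few of its coordinates are large.

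Here we answer the question in the generality of the central limit theorem, that is, for all convex bodies and all log-concave measures, where there are no preferred coordinates. For each $n$ let $X^{(n)}$ be an \emph{isotropic} random vector in $\R^n$, meaning that it is centered and has identity covariance matrix. Fix $k\in\N$. For $n\ge k$ let $\V_{k,n}:=\{\theta\in\R^{k\times n}:\theta\theta^*=\Id\}$ be the Stiefel manifold, so that $\V_{1,n}$ is the unit sphere, and put
\[
\mu_\theta:=\Law\big(\theta X^{(n)}\big),\qquad \cL_n:=\{\mu_\theta:\theta\in\V_{k,n}\}.
\]
Thus $\cL_n$ is the set of all $k$-dimensional marginals. It is a compact subset of the space $\mathcal M_1(\R^k)$ of probability measures on $\R^k$ with the weak topology. Throughout, $\Theta^{(n)}$ is uniformly distributed on $\V_{k,n}$, and we study the random measure $\mu_{\Theta^{(n)}}$.

Some relation between the different dimensions is needed, since otherwise one could alternate between cubes and Euclidean balls. We write $\cL_n\to\cL$ if every element of $\cL$ is the limit of a sequence $\nu_n\in\cL_n$, and every accumulation point of a sequence $\nu_n\in\cL_n$ lies in $\cL$. Every subsequence of $(\cL_n)$ has a further subsequence converging to a non-empty compact set; see Section~\ref{sec:prelim}.

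\subsection{Main results}

Let $Z$ be a standard Gaussian vector in $\R^k$, independent of everything else. We call a matrix a \emph{contraction} if its operator norm $\|\cdot\|$ is at most $1$. For a contraction $A$ with $k$ rows put
\[
J(A):=-\tfrac12\log\det(\Id-AA^*)\in[0,+\infty].
\]
For a $k\times k$ contraction $B$ and a random vector $\xi$ with law $\lambda\in\mathcal M_1(\R^k)$ put
\[
T_B\lambda:=\Law\big(B\xi+(\Id-BB^*)^{1/2}Z\big).
\]
The only property of convex bodies that our first theorem uses is the weak concentration of quadratic forms:
\begin{equation}\label{eq:Q}
\delta_n:=\frac1n\sup_{M=M^*,\ \|M\|\le1}\E\big|\langle MX^{(n)},X^{(n)}\rangle-\tr M\big|\xrightarrow[n\to\infty]{}0.\tag{Q}
\end{equation}

\begin{thmalpha}\label{thm:A}
Fix $k\in\N$. Let the vectors $X^{(n)}$ be isotropic and log-concave or, more generally, isotropic and satisfy \eqref{eq:Q}. Then $(\mu_{\Theta^{(n)}})_{n\ge k}$ satisfies an LDP on $\mathcal M_1(\R^k)$ at speed $n$ if and only if the sets $\cL_n$ converge. If $\cL_n\to\cL$, the rate function is good and is given by
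\begin{equation}\label{eq:rate}
I_{\cL}(\nu):=\inf\big\{J(B)\,:\,\nu=T_B\lambda,\ \lambda\in\cL,\ B\in\R^{k\times k},\ \|B\|\le1\big\},
\end{equation}
where $\inf\varnothing=+\infty$. The same statements hold along any subsequence of dimensions.
\end{thmalpha}

So the knowledge of \emph{which} marginals occur already determines \emph{how often} they occur, on the exponential scale. For $k=1$ the formula reads $I_\cL(\nu)=-\log\sigma$, where $\sigma\in[0,1]$ is the largest number such that $\nu=\Law(\sqrt{1-\sigma^2}\,\xi+\sigma Z)$ with $\Law(\xi)\in\cL$. In the log-concave case the LDP also holds in total variation, since this topology agrees with the weak one on the compact set of isotropic log-concave measures on $\R^k$.

Condition \eqref{eq:Q} comes from random matrix theory. It is the $L^1$ form of the condition by which Yaskov \cite{Yaskov} characterized the validity of the Marchenko--Pastur law for all projections of $X^{(n)}$, and for log-concave vectors it goes back to Pajor and Pastur \cite{PP}. Our second result shows that it cannot be weakened.

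\begin{thmalpha}\label{thm:B}
Fix $k\in\N$ and let $X^{(n)}$ be arbitrary isotropic vectors. Suppose that, along every subsequence on which $\cL_n$ converges to some set $\cL$, the measures $\mu_{\Theta^{(n)}}$ satisfy an LDP at speed $n$ with rate function $I_\cL$. Then \eqref{eq:Q} holds.
\end{thmalpha}

In particular, the concentration of the norm of $X^{(n)}$, which governs the typical marginals, is not enough. The uniform distribution on $\{\pm\sqrt n\,e_1,\ldots,\pm\sqrt n\,e_n\}$ lives on a sphere and violates \eqref{eq:Q}.

Next we identify the rate function in several cases. Let $Y,Y_1,Y_2,\ldots$ be i.i.d.\ with mean $0$ and variance $1$. For a contraction $A:\ell_2\to\R^k$ with columns $a_1,a_2,\ldots$ put
\[
\nu_Y(A):=\Law\Big(\sum_{j=1}^\infty a_jY_j+(\Id-AA^*)^{1/2}Z\Big).
\]
The series converges in $L^2$ because $\sum_j|a_j|^2\le k$. A random vector is \emph{$1$-symmetric} if its law is invariant under permutations and sign changes of the coordinates.

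\begin{thmalpha}\label{thm:C}
Fix $k\in\N$, let the vectors $X^{(n)}$ be isotropic, and assume one of the following:
\begin{itemize}
\item[(a)] $X^{(n)}=(Y_1,\ldots,Y_n)$;
\item[(b)] $X^{(n)}$ is log-concave and $1$-symmetric, and $X^{(n)}_1\to Y$ in distribution;
\item[(c)] $X^{(n)}$ is uniform on a regular simplex, and $Y+1$ is standard exponential.
\end{itemize}
Then $(\mu_{\Theta^{(n)}})_{n\ge k}$ satisfies an LDP on $\mathcal M_1(\R^k)$ at speed $n$ with the good rate function
\[
I_Y(\nu):=\inf\{J(A):\nu=\nu_Y(A)\}.
\]
For $1$-symmetric isotropic log-concave vectors, the convergence in distribution of $X_1^{(n)}$ is also necessary for an LDP at speed $n$.
\end{thmalpha}

The form of $I_Y$ is the one found in \cite{JKP,KP}. Up to scaling, case (a) contains both theorems of \cite{JKP}, and it removes the symmetry and all moment assumptions beyond the variance from \cite[Theorem D]{KP}. Case (b) contains the result on $\ell_p^n$-balls \cite[Theorem C]{KP}. It also applies to the Orlicz and Lorentz balls whose limiting coordinate laws were determined in \cite{JP,KPS,MP}.

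Theorem~\ref{thm:A} gives exact exponents even when $\cL$ is unknown. Let $\kappa_p(\nu)$ be the $p$-th cumulant of a measure $\nu$ on $\R$.

\begin{cor}\label{cor:cumulants}
Let $k=1$, let $p\ge3$ be an integer, and let $X^{(n)}$ be isotropic and log-concave with $\max_\theta\kappa_p(\mu_\theta)\to\kappa^*$. Then, for every $s>0$,
\[
\lim_{n\to\infty}\frac1n\log\Pro\big[\kappa_p(\mu_{\Theta^{(n)}})\ge s\big]=
\begin{cases}
\frac12\log\big(1-(s/\kappa^*)^{2/p}\big),& s<\kappa^*,\\
-\infty,& s\ge\kappa^*.
\end{cases}
\]
\end{cor}

For example, the third moment of an isotropic log-concave variable is at most $2$, see \cite{BE}, with equality for the centered exponential law. Hence, for $0<s<2$ and any isotropic convex body, the directions of skewness at least $s$ have measure at most $(1-(s/2)^{2/3})^{n/2+o(n)}$. The simplex attains this bound.

The main step in the proof of Theorem~\ref{thm:A} is a substitute for the notion of a large coordinate. In Section~\ref{subsec:structure} we construct $\eee^{o(n)}$ subspaces of bounded dimension such that \emph{every} marginal is close to a linear image of the projection of $X^{(n)}$ to one of them, plus an independent Gaussian vector. In Section~\ref{subsec:ldp} a union bound reduces the LDP to one for a fixed block of $\Theta^{(n)}$. The subspaces come from a small net for the gradients of a normalized characteristic function. Several known ideas enter this construction. The role of small nets of gradients in large deviations was discovered by Chatterjee and Dembo \cite{CD}; see also Eldan \cite{Eldan}. Bobkov, Chistyakov, and G\"otze \cite{BCG} controlled the Hessian of a characteristic function through quadratic forms. We bound the size of the net by the Gaussian shift argument from the proof of the dual Sudakov inequality \cite[Section 3.3]{LT}, which Lata{\l}a \cite{Latala} applied to multilinear maps. Finally, we select the subspace by an energy increment, as in the regularity lemma of Frieze and Kannan \cite{FK}.

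\section{Notation and Preliminaries}\label{sec:prelim}

We write $|x|$ for the Euclidean norm on $\R^n$ or $\mathbb C^n$, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm, $A^*$ for the transpose of $A$, and $P_E$ for the orthogonal projection onto a subspace $E$. We often drop the index $n$ from $X^{(n)}$ and $\Theta^{(n)}$. The characteristic function of $X^{(n)}$ is $\varphi_n$, and that of a measure $\nu$ is $\widehat\nu$. The coordinates of an isotropic vector are orthonormal in $L^2$, so Bessel's inequality gives
\begin{equation}\label{eq:bessel}
|\E[hX]|^2\le\E|h|^2
\end{equation}
for every complex random variable $h\in L^2$. In particular, $|\nabla\varphi_n|\le1$.

By L\'evy's continuity theorem, the weak topology on $\mathcal M_1(\R^k)$ is induced by the metric
\[
d(\mu,\nu):=\sup_{t\in\R^k}\frac{|\widehat\mu(t)-\widehat\nu(t)|}{1+|t|}.
\]
Since $\widehat{T_B\lambda}(t)=\widehat\lambda(B^*t)\,\eee^{-(|t|^2-|B^*t|^2)/2}$, the map $(B,\lambda)\mapsto T_B\lambda$ is continuous, and
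\begin{equation}\label{eq:contraction}
d(T_B\lambda,T_B\lambda')\le d(\lambda,\lambda').
\end{equation}
All sets $\cL_n$ lie in the compact set $\{\nu:\int|x|^2\,\nu({\rm d}x)\le k\}$. Therefore $\cL_n\to\cL$ is the same as convergence in the Hausdorff metric associated with $d$, and every subsequence of $(\cL_n)$ has a convergent subsequence.

\begin{df}
Random elements $\xi_n$ of a metric space satisfy an LDP at speed $n$ with rate function $I$ if $I$ is lower semicontinuous with values in $[0,+\infty]$ and
\[
\liminf_{n\to\infty}\frac1n\log\Pro[\xi_n\in O]\ge-\inf_OI,\qquad
\limsup_{n\to\infty}\frac1n\log\Pro[\xi_n\in F]\le-\inf_FI
\]
for all open sets $O$ and closed sets $F$. The rate function is good if $\{I\le a\}$ is compact for every $a<\infty$.
\end{df}

The rate function is unique \cite[Lemma 4.1.4]{DZ}. We need the following estimates for blocks of $\Theta^{(n)}$, which also follow from \cite[Theorem A]{KP}.

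\begin{lemma}\label{lem:block}
Fix $k,m\in\N$ and let $C_n$ consist of the first $m$ columns of $\Theta^{(n)}$. For all $a,r>0$ and all $B\in\R^{k\times m}$ with $\|B\|<1$,
\[
\Pro[J(C_n)\ge a]\le\eee^{-na+o(n)},\qquad \Pro[\|C_n-B\|<r]\ge\eee^{-nJ(B)+o(n)}.
\]
\end{lemma}

\begin{proof}
For $n\ge k+m$ the matrix $C_n$ has the density
\[
c_n\det(\Id-CC^*)^{(n-k-m-1)/2}=c_n\eee^{-(n-k-m-1)J(C)}
\]
on the bounded open set $\{\|C\|<1\}$, where $c_n$ is a normalizing constant; see \cite[Chapter 7]{Eaton}. On this set $J$ is continuous and non-negative, and $J(0)=0$. Hence $\log c_n=o(n)$, and both bounds follow by integration.
\end{proof}

By rotational invariance, $J(\Theta P_E)$ has the same law as $J(C_n)$ for every fixed subspace $E$ of dimension $m$. For a unit vector $w$ we have $J(\Theta P_{\R w})=-\frac12\log(1-|\Theta w|^2)\ge|\Theta w|^2/2$. Thus, for fixed $\eta>0$ and uniformly in $w$,
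\begin{equation}\label{eq:cap}
\Pro[|\Theta^{(n)}w|\ge\eta]\le\eee^{-n\eta^2/2+o(n)}.
\end{equation}

We use the Gaussian Poincar\'e inequality: if $G\sim\mathcal N(0,\Sigma)$ and $f$ is a $C^1$ map into $\mathbb C^N$ with Jacobian matrix $Df$, then $\E|f(G)-\E f(G)|^2\le\|\Sigma\|\,\E\|Df(G)\|_\HS^2$.

We also use some standard facts on isotropic log-concave measures; see \cite[Section 2]{K2007}. Their marginals are isotropic and log-concave. In a fixed dimension they form a compact set in total variation and have uniformly exponential tails, so all moments are bounded and continuous on this set. Two deeper results of Klartag are needed as well. There are absolute constants $c,C>0$ such that every isotropic log-concave $X$ in $\R^n$ satisfies
\begin{equation}\label{eq:thinshell}
\Pro\big[\,\big||X|/\sqrt n-1\big|\ge\eta\,\big]\le Cn^{-c\eta^2},\qquad0\le\eta\le1,
\end{equation}
by \cite[Theorem 1.4]{K2007}, and, for $n\ge2$ and smooth Lipschitz $f$,
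\begin{equation}\label{eq:poincare}
\Var f(X)\le C\log n\ \E|\nabla f(X)|^2,
\end{equation}
by \cite{K2023}. The second bound is used only for case (b) of Theorem~\ref{thm:C}.

\begin{lemma}\label{lem:logconcave}
For every $\eps\in(0,1)$ there is $C_\eps<\infty$ such that, for every isotropic log-concave $X$ in any dimension and every positive semidefinite $M$,
\[
\E|\langle MX,X\rangle-\tr M|\le\eps\tr M+C_\eps\|M\|.
\]
In particular, isotropic log-concave vectors satisfy \eqref{eq:Q}.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank $r\ge1$. We have $\E|PX|^2=r$. Applying \eqref{eq:thinshell} to $PX$ with $\eta=\eps/8$ gives
\[
\E\big||PX|^2-r\big|=2\,\E(r-|PX|^2)_+\le2r\big(2\eta+Cr^{-c\eta^2}\big)\le\eps r+C_\eps.
\]
Now write $M=\int_0^{\|M\|}P_u\,{\rm d}u$, where $P_u$ is the spectral projection of $M$ for the interval $(u,\infty)$, and integrate. Splitting a symmetric matrix into its positive and negative parts, we obtain $\delta_n\le\eps+2C_\eps/n$.
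\end{proof}

\section{Proof of Theorem \ref{thm:A}}

By Lemma~\ref{lem:logconcave} it is enough to consider isotropic vectors satisfying \eqref{eq:Q}. In all arguments of this section $n$ may be restricted to a subsequence.

\subsection{Passing to subspaces of bounded dimension}\label{subsec:structure}

For a contraction $A\in\R^{k\times n}$ define
\[
\nu_n(A):=\Law\big(AX^{(n)}+(\Id-AA^*)^{1/2}Z\big),
\]
so that $\nu_n(\theta)=\mu_\theta$ for $\theta\in\V_{k,n}$. The following statement concerns all frames and involves no random projection.

\begin{proposition}\label{prop:structure}
For every $\eps\in(0,1)$ there are $m\in\N$ and finite families $\mathcal E_n$ of subspaces of $\R^n$ of dimension at most $m$, with $\log\#\mathcal E_n=o(n)$, such that
\[
\min_{E\in\mathcal E_n}d\big(\mu_\theta,\nu_n(\theta P_E)\big)\le4\eps\qquad\text{for all }\theta\in\V_{k,n}.
\]
\end{proposition}

The proof takes three lemmas. They concern the vector field
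\[
v_n(x):=\nabla\varphi_n(x)+\varphi_n(x)x=\E\big[(\ii X+x)\eee^{\ii\langle x,X\rangle}\big]\in\mathbb C^n,\qquad x\in\R^n,
\]
which vanishes identically when $X$ is Gaussian. Note that $|v_n(x)|\le1+|x|$. We first show that $v_n(x)$ can be recovered from a noisy copy of $x$, even when the noise is much longer than $x$.

\begin{lemma}\label{lem:noise}
Fix $R,s>0$ and let $G\sim\mathcal N(0,\frac sn\Id)$ in $\R^n$. Then
\[
\lim_{n\to\infty}\ \sup_{|x|\le R}\E\big|\eee^{s/2}v_n(x+G)-v_n(x)\big|^2=0.
\]
\end{lemma}

\begin{proof}
We begin with the variance. Since $X$ has second moments, $v_n$ is $C^1$, and
\[
Dv_n(x)=-\E\big[(XX^*-\Id)\eee^{\ii\langle x,X\rangle}\big]+x\,\nabla\varphi_n(x)^*.
\]
For a real random variable $h$ with $|h|\le1$, the matrix $H:=\E[h\,(XX^*-\Id)]$ is symmetric and $\|H\|\le2$. By the definition of $\delta_n$,
\[
\|H\|_\HS^2=\E\big[h\,(\langle HX,X\rangle-\tr H)\big]\le2n\delta_n.
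\]
Taking $h=\cos\langle x,X\rangle$ and $h=\sin\langle x,X\rangle$, we get $\|Dv_n(x)\|_\HS^2\le8n\delta_n+2|x|^2$ for all $x\in\R^n$. For $|x|\le R$ the Gaussian Poincar\'e inequality now yields
\begin{equation}\label{eq:variance}
\E\big|v_n(x+G)-\E v_n(x+G)\big|^2\le8s\delta_n+\frac{2s(R^2+s)}n.
\end{equation}

To compute the mean, we use that, for $y\in\R^n$,
\[
\E\,\eee^{\ii\langle G,y\rangle}=\eee^{-s|y|^2/(2n)},\qquad
\E\big[G\eee^{\ii\langle G,y\rangle}\big]=\frac{\ii s}{n}\,y\,\eee^{-s|y|^2/(2n)}.
\]
With $\rho:=\eee^{-s|X|^2/(2n)}$, Fubini's theorem gives
\[
\E v_n(x+G)-\eee^{-s/2}v_n(x)
=\E\big[(\ii X+x)\eee^{\ii\langle x,X\rangle}(\rho-\eee^{-s/2})\big]+\frac{\ii s}n\,\E\big[X\eee^{\ii\langle x,X\rangle}\rho\big].
\]
We have $|\rho-\eee^{-s/2}|\le\min\{1,\frac s2\,||X|^2/n-1|\}$, and hence $\E|\rho-\eee^{-s/2}|^2\le s\delta_n/2$. By \eqref{eq:bessel},
\begin{equation}\label{eq:mean}
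\big|\E v_n(x+G)-\eee^{-s/2}v_n(x)\big|\le(1+R)\sqrt{s\delta_n/2}+\frac sn.
\end{equation}
The right-hand sides of \eqref{eq:variance} and \eqref{eq:mean} tend to $0$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:net}
Fix $R,\eps>0$. There are finite sets $N_n\subset\{w\in\R^n:|w|\le1+R\}$ with $\log\#N_n=o(n)$ such that, whenever $|x|\le R$, the real and imaginary parts of $v_n(x)$ are within distance $\eps$ of $N_n$.
\end{lemma}

\begin{proof}
Choose a maximal collection $x_1,\ldots,x_{q_n}$ in the ball of radius $R$ such that $|v_n(x_i)-v_n(x_j)|\ge\eps$ for $i\ne j$. It is finite because $v_n$ is bounded on this ball. Let $N_n$ consist of the real and imaginary parts of the vectors $v_n(x_j)$. By maximality it has the required approximation property, and it remains to show that $\log q_n=o(n)$.

Fix $s>0$ and let $G$ be as in Lemma~\ref{lem:noise}. The sets
\[
A_j:=\big\{y\in\R^n:|\eee^{s/2}v_n(y)-v_n(x_j)|<\eps/2\big\},\qquad j=1,\ldots,q_n,
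\]
are pairwise disjoint. By Lemma~\ref{lem:noise} and Markov's inequality, for all sufficiently large $n$ we have $\Pro[x_j+G\in A_j]\ge1/2$ for every $j$. The density of $\Law(x+G)$ with respect to $\Law(G)$ is $f_x(y)=\exp\big(\frac ns\langle x,y\rangle-\frac n{2s}|x|^2\big)$, and $\E f_x(G)^2=\eee^{n|x|^2/s}$. By the Cauchy--Schwarz inequality,
\[
\frac14\le\Pro[x_j+G\in A_j]^2\le\eee^{nR^2/s}\,\Pro[G\in A_j].
\]
Summing over $j$ gives $q_n\le4\eee^{nR^2/s}$. Thus $\limsup_n\frac1n\log q_n\le R^2/s$. Since $q_n$ does not depend on $s$, we may let $s\to\infty$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $\eps\in(0,1)$ and let $N_n$ be given by Lemma~\ref{lem:net} with $R=1/\eps$. If $\theta\in\V_{k,n}$ and a subspace $E\subset\R^n$ satisfy
\begin{equation}\label{eq:regular}
|\theta(\Id-P_E)w|\le\eps\qquad\text{for all }w\in N_n,
\end{equation}
then $d(\mu_\theta,\nu_n(\theta P_E))\le4\eps$.
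\end{lemma}

\begin{proof}
Put $\Phi(x):=\eee^{|x|^2/2}\varphi_n(x)$. Then $\nabla\Phi(x)=\eee^{|x|^2/2}v_n(x)$, and the characteristic function of $\nu_n(A)$ is $\eee^{-|t|^2/2}\Phi(A^*t)$. The segment from $P_E\theta^*t$ to $\theta^*t$ lies in the ball of radius $|t|$. Integrating $\nabla\Phi$ along it, we obtain
\[
\eee^{-|t|^2/2}\big|\Phi(\theta^*t)-\Phi(P_E\theta^*t)\big|\le|t|\sup_{|x|\le|t|}|\theta(\Id-P_E)v_n(x)|.
\]
Let $|t|\le R$. As $\theta(\Id-P_E)$ is a contraction, \eqref{eq:regular} shows that the real and imaginary parts of $\theta(\Id-P_E)v_n(x)$ have norm at most $2\eps$. So the right-hand side is at most $4\eps|t|$. For $|t|>R$ the quotient in the definition of $d$ is at most $2/(1+R)\le2\eps$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Take $R$ and $N_n$ as in Lemma~\ref{lem:compare} and put $m:=\lceil k(1+R)^2/\eps^2\rceil$. Let $\mathcal E_n$ consist of all subspaces spanned by at most $m$ elements of $N_n$, including $\{0\}$. Then $\#\mathcal E_n\le(1+\#N_n)^m=\eee^{o(n)}$.

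Given $\theta$, start with $E=\{0\}$. If \eqref{eq:regular} fails for some $w\in N_n$, replace $E$ by $E':=E+\R w$. The unit vector $u:=(\Id-P_E)w/|(\Id-P_E)w|$ satisfies $|\theta u|>\eps/(1+R)$, and therefore
\[
\|\theta P_{E'}\|_\HS^2=\|\theta P_E\|_\HS^2+|\theta u|^2>\|\theta P_E\|_\HS^2+\frac{\eps^2}{(1+R)^2}.
\]
The left-hand side never exceeds $\|\theta\|_\HS^2=k$. Hence, after at most $m$ steps, we reach a subspace $E\in\mathcal E_n$ satisfying \eqref{eq:regular}, and Lemma~\ref{lem:compare} applies.
\end{proof}

\subsection{Large deviations for the marginals}\label{subsec:ldp}

\begin{proposition}\label{prop:ldp}
If $\cL_n\to\cL$, then $(\mu_{\Theta^{(n)}})$ satisfies an LDP at speed $n$ with the good rate function $I_\cL$. Moreover, $\cL$ is the closure of $\{I_\cL<\infty\}$.
\end{proposition}

\begin{proof}
The function $J$ is lower semicontinuous on the compact set of $k\times k$ contractions, $\cL$ is compact, and $(B,\lambda)\mapsto T_B\lambda$ is continuous. So the infimum in \eqref{eq:rate} is attained when it is finite, and $\{I_\cL\le a\}$ is the image of the compact set $\{J\le a\}\times\cL$. Thus $I_\cL$ is a good rate function. This part of the argument does not use \eqref{eq:Q}.

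\vskip 1mm
\textbf{Lower bound:}
Let $O$ be open and let $\nu\in O$ satisfy $I_\cL(\nu)<\infty$. Write $\nu=T_B\lambda$ with $\lambda\in\cL$ and $J(B)=I_\cL(\nu)$, so that $\|B\|<1$. Choose $\eps\in(0,1)$ such that $O$ contains the closed ball of radius $6\eps$ around $\nu$. Choose $r>0$ such that $\|C-B\|<r$ implies $\|C\|<1$ and $d(T_C\lambda,\nu)\le\eps$.

For large $n$ there is $U_n\in\V_{k,n}$ with $d(\mu_{U_n},\lambda)\le\eps$. An orthogonal transformation of $X^{(n)}$ changes neither $\delta_n$, nor $\cL_n$, nor the law of $\mu_\Theta$. We may therefore assume that $U_n=(\Id,0)$. Let $E$ be the span of the first $k$ coordinate vectors, and take $R$ and $N_n$ as in Lemma~\ref{lem:compare}.

For $n\ge2k$ the left $k\times k$ block $C_n$ of $\Theta$ has norm less than $1$ almost surely, so we can write
\[
\Theta=\big(C_n,\ (\Id-C_nC_n^*)^{1/2}W_n\big),\qquad W_n\in\V_{k,n-k}.
\]
The law of $(C_n,W_n)$ does not change when $W_n$ is multiplied on the right by a fixed orthogonal matrix. Hence $W_n$ is uniform on $\V_{k,n-k}$ and independent of $C_n$. Let $w'$ denote the last $n-k$ coordinates of $w\in\R^n$. By \eqref{eq:cap},
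\[
\Pro\Big[\max_{w\in N_n}|W_nw'|>\eps\Big]\le\#N_n\cdot\exp\Big(-\frac{n\eps^2}{2(1+R)^2}+o(n)\Big)\longrightarrow0.
\]
Suppose that this maximum is at most $\eps$ and that $\|C_n-B\|<r$. Then \eqref{eq:regular} holds for $\Theta$ and $E$, because $|\Theta(\Id-P_E)w|\le|W_nw'|$. Moreover, $\nu_n(\Theta P_E)=T_{C_n}\mu_{U_n}$. By Lemma~\ref{lem:compare} and \eqref{eq:contraction},
\[
d(\mu_\Theta,\nu)\le d(\mu_\Theta,T_{C_n}\mu_{U_n})+d(T_{C_n}\mu_{U_n},T_{C_n}\lambda)+d(T_{C_n}\lambda,\nu)\le6\eps.
\]
Independence and Lemma~\ref{lem:block} give, for large $n$,
\[
\Pro[\mu_\Theta\in O]\ge\tfrac12\,\Pro[\|C_n-B\|<r]\ge\eee^{-nI_\cL(\nu)+o(n)}.
\]

\vskip 1mm
\textbf{Upper bound:}
Let $F$ be closed and non-empty. We may assume that $\inf_FI_\cL>0$. Fix $0<a<\inf_FI_\cL$. The compact set $\{I_\cL\le a\}$ is disjoint from $F$, so its distance from $F$ exceeds $5\eps$ for some $\eps\in(0,1)$. Take $m$ and $\mathcal E_n$ from Proposition~\ref{prop:structure}, and let $n$ be so large that every element of $\cL_n$ is within $\eps$ of $\cL$.

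Suppose that $\mu_\theta\in F$, and choose $E\in\mathcal E_n$ with $d(\mu_\theta,\nu_n(\theta P_E))\le4\eps$. By the polar decomposition, $\theta P_E=BU$ with a $k\times k$ contraction $B$ and $U\in\V_{k,n}$. Then $\nu_n(\theta P_E)=T_B\mu_U$ and $J(\theta P_E)=J(B)$. Choose $\lambda\in\cL$ with $d(\mu_U,\lambda)\le\eps$. By \eqref{eq:contraction} we have $d(\mu_\theta,T_B\lambda)\le5\eps$, and consequently
\[
J(\theta P_E)=J(B)\ge I_\cL(T_B\lambda)>a.
\]
A union bound and Lemma~\ref{lem:block}, applied to each of the dimensions $1,\ldots,m$, yield
\[
\Pro[\mu_\Theta\in F]\le\sum_{E\in\mathcal E_n}\Pro[J(\Theta P_E)>a]\le\#\mathcal E_n\cdot\eee^{-na+o(n)}=\eee^{-na+o(n)}.
\]
It remains to let $a\uparrow\inf_FI_\cL$.

\vskip 1mm
\textbf{Recovering the limit set:}
If $I_\cL(\nu)<\infty$, the lower bound shows that each neighborhood of $\nu$ meets $\cL_n$ for all large $n$. Hence $\nu\in\cL$. Conversely, each $\lambda\in\cL$ is the limit of $T_{b\,\Id}\lambda$ as $b\uparrow1$, and these measures have finite rate.
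\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:ldp}, only the necessity of the convergence remains to be shown. Suppose that an LDP holds with a rate function $I$, and let $\cL$ be any subsequential limit of $(\cL_n)$. Proposition~\ref{prop:ldp} along that subsequence and the uniqueness of rate functions give $I=I_\cL$. Thus $\cL$ is the closure of $\{I<\infty\}$. All subsequential limits therefore coincide, and $(\cL_n)$ converges.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cumulants}]
It suffices to prove the claim along every subsequence on which $\cL_n$ converges, say to $\cL$. The sets $\cL_n$ and $\cL\supset\{I_\cL<\infty\}$ lie in the compact set of isotropic log-concave measures on $\R$, so the LDP holds on that set. There $\kappa_p$ is continuous. Hence $\max_\cL\kappa_p=\kappa^*$, the set $\{\kappa_p\ge s\}$ is closed, and $\{\kappa_p>s\}$ is open. As $\cL$ is invariant under the reflection $x\mapsto-x$, we may restrict \eqref{eq:rate} to $B=b\in[0,1]$. Since $\kappa_p(T_b\lambda)=b^p\kappa_p(\lambda)$, the infimum of $I_\cL$ over either set is $-\frac12\log(1-(s/\kappa^*)^{2/p})$ if $s<\kappa^*$, and $+\infty$ otherwise.
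\end{proof}

\section{Proof of Theorem \ref{thm:B}}

If \eqref{eq:Q} fails, we tilt the random direction by a small quadratic form of size $\tau$. This costs only order $\tau^2$, but it produces a marginal to which \eqref{eq:rate} assigns a cost of order at least $\tau$. For a unit vector $u$ write $\pi_u:=\Law(\langle u,X^{(n)}\rangle)$. The next lemma is a version of the classical results in \cite{Sud,DF}.

\begin{lemma}\label{lem:mixture}
Let $X^{(n)}$ be isotropic, let $\Sigma_n$ be positive definite with $\tr\Sigma_n=n$ and $\|\Sigma_n\|\le2$, and let $G_n\sim\mathcal N(0,\Sigma_n/n)$. If $\langle\Sigma_nX,X\rangle/n\to W$ in distribution, then $\pi_{G_n/|G_n|}$ converges in probability to the measure with characteristic function $\E\,\eee^{-t^2W/2}$.
\end{lemma}

\begin{proof}
Fix $t\in\R$. We have
\[
\E\varphi_n(tG_n)=\E\exp\Big(-\frac{t^2}{2n}\langle\Sigma_nX,X\rangle\Big)\longrightarrow\E\,\eee^{-t^2W/2},
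\]
and the variance of $\varphi_n(tG_n)$ is at most $2t^2/n$ by the Gaussian Poincar\'e inequality. Also, $\E|G_n|^2=1$ and $\Var|G_n|^2\le8/n$. Since $\varphi_n$ is $1$-Lipschitz, $\varphi_n(tG_n/|G_n|)\to\E\,\eee^{-t^2W/2}$ in probability. These functions of $t$ are $1$-Lipschitz and bounded by $1$, so the convergence in probability also holds in the metric $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that \eqref{eq:Q} fails. Passing to a subsequence, we may assume that $\delta_n>\delta>0$, that $\cL_n\to\cL$, and that $|X|^2/n$ converges in distribution.

The first row $u_n$ of $\Theta^{(n)}$ is uniform on the sphere, and $\pi_{u_n}$ is the first marginal of $\mu_{\Theta^{(n)}}$. By the contraction principle \cite[Theorem 4.2.1]{DZ}, $\pi_{u_n}$ satisfies an LDP with a good rate function $I'$, where $I'(\nu)$ is the minimum of $J(B)$ over all $B$ and $\lambda\in\cL$ such that $T_B\lambda$ has first marginal $\nu$. Since $\|B\|^2\le2J(B)$, the function $I'$ vanishes only at $\mathcal N(0,1)$, and
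\begin{equation}\label{eq:decay}
|\widehat\nu(t)|\le\eee^{-(1-2I'(\nu))t^2/2}\qquad\text{for all }t\in\R,\text{ whenever }I'(\nu)<\infty.
\end{equation}
In particular, $\pi_{u_n}\to\mathcal N(0,1)$ in probability. Lemma~\ref{lem:mixture} with $\Sigma_n=\Id$ and the uniqueness of Laplace transforms show that $|X|^2/n\to1$ in probability. The convergence holds in $L^1$ as well, because $\E\big||X|^2/n-1\big|=2\,\E(1-|X|^2/n)_+$.

Choose symmetric contractions $M_n$ with $\E|\langle M_nX,X\rangle-\tr M_n|\ge\delta n$, and put
\[
D_n:=\frac12\Big(M_n-\frac{\tr M_n}n\,\Id\Big),\qquad S_n:=\frac1n\langle D_nX,X\rangle.
\]
Then $\|D_n\|\le1$, $\tr D_n=0$, $\E S_n=0$, and $\liminf_n\E|S_n|\ge\delta/2$. The variables $S_n$ are uniformly integrable since $|S_n|\le|X|^2/n$. Along a further subsequence they converge in distribution to some $S$ with $\E S=0$ and $\E|S|>0$. Thus $\Pro[S\le-b]>0$ for some $b\in(0,1/2)$.

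Fix $\tau\in(0,b)$ and put $\Sigma_n:=\Id+\tau D_n$. Let $Q_n:=\mathcal N(0,\Sigma_n/n)$ and $P_n:=\mathcal N(0,\Id/n)$. By Lemma~\ref{lem:mixture}, $\pi_{g/|g|}$ converges in $Q_n$-probability to the measure $\nu_\tau$ with $\widehat{\nu_\tau}(t)=\E\,\eee^{-t^2(1+\tau S)/2}$. Since $x-\log(1+x)\le x^2$ for $|x|\le1/2$, the relative entropy satisfies
\[
H(Q_n|P_n)=\tfrac12\big(\tr\Sigma_n-n-\log\det\Sigma_n\big)\le n\tau^2/2.
\]
Let $F$ be a closed ball of positive radius around $\nu_\tau$. We apply the standard entropy inequality $Q_n(A)\log(1/P_n(A))\le H(Q_n|P_n)+\log2$ to $A=\{g:\pi_{g/|g|}\in F\}$, for which $Q_n(A)\to1$. This gives
\[
\liminf_{n\to\infty}\frac1n\log\Pro[\pi_{u_n}\in F]\ge-\frac{\tau^2}2.
\]
Hence $\inf_FI'\le\tau^2/2$. Shrinking $F$ and using lower semicontinuity, we get $I'(\nu_\tau)\le\tau^2/2$. Now \eqref{eq:decay} implies
\[
\Pro[S\le-b]\,\eee^{-(1-\tau b)t^2/2}\le\widehat{\nu_\tau}(t)\le\eee^{-(1-\tau^2)t^2/2},\qquad t\in\R.
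\]
As $\tau b>\tau^2$, this is false for large $t$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

Let $\cK_Y$ be the set of all measures $\nu_Y(A)$, where $A:\ell_2\to\R^k$ is a contraction. In view of Theorem~\ref{thm:A}, the main task is the following deterministic statement.

\begin{proposition}\label{prop:limitset}
In each of the cases (a), (b), and (c), condition \eqref{eq:Q} holds and $\cL_n\to\cK_Y$.
\end{proposition}

As in \cite{JKP,KP}, we separate the large columns of a frame from the small ones. The next lemma provides what is needed for this.

\begin{lemma}\label{lem:split}
In cases (a) and (b) the following hold.
\begin{itemize}
\item[(i)] For each $m$, $(X_1^{(n)},\ldots,X_m^{(n)})\to(Y_1,\ldots,Y_m)$ in distribution.
\item[(ii)] Let $\omega_R(\eta)$ be the supremum of $|\varphi_n(x+y)-\varphi_n(x)\eee^{-|y|^2/2}|$ over all $n$ and all $x,y\in\R^n$ with disjoint supports, $|y|\le R$, and $\|y\|_\infty\le\eta$. Then $\omega_R(\eta)\to0$ as $\eta\downarrow0$, for each $R$.
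\end{itemize}
\end{lemma}

\begin{proof}
We use that $|\prod_jz_j-\prod_jz_j'|\le\sum_j|z_j-z_j'|$ for complex numbers of modulus at most $1$. In case (a), claim (i) is trivial. Claim (ii) follows from this inequality and from $|\E\,\eee^{\ii uY}-\eee^{-u^2/2}|=o(u^2)$ as $u\to0$.

In case (b), put $F_t:=\frac1n\sum_{j=1}^n\eee^{\ii tX_j}$. Its mean tends to $\E\,\eee^{\ii tY}$, and its variance is at most $Ct^2(\log n)/n$ by \eqref{eq:poincare}. Since $|F_t|\le1$, exchangeability gives
\[
\E\,\eee^{\ii(t_1X_1+\cdots+t_mX_m)}=\E[F_{t_1}\cdots F_{t_m}]+O(m^2/n)\longrightarrow\prod_{j=1}^m\E\,\eee^{\ii t_jY},
\]
which is (i). By the invariance under sign changes,
\[
\varphi_n(x+y)=\E\Big[\prod_j\cos(x_jX_j)\prod_j\cos(y_jX_j)\Big]
\]
for $x$ and $y$ with disjoint supports. We have $|\cos u-\eee^{-u^2/2}|\le u^4$ for all real $u$, and $\E X_j^4\le C'$ for an absolute constant $C'$. Using Lemma~\ref{lem:logconcave} with $M={\rm diag}(y_1^2,\ldots,y_n^2)$, we obtain
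\begin{align*}
\big|\varphi_n(x+y)-\varphi_n(x)\eee^{-|y|^2/2}\big|
&\le\sum_jy_j^4\,\E X_j^4+\E\Big|\sum_jy_j^2X_j^2-|y|^2\Big|\\
&\le C'\eta^2R^2+\eps R^2+C_\eps\eta^2.
\end{align*}
Letting first $\eta\downarrow0$ and then $\eps\downarrow0$ proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limitset}]
In cases (b) and (c), condition \eqref{eq:Q} follows from Lemma~\ref{lem:logconcave}. In case (a), fix $\eps>0$ and write $Y^2-1=U+U'$, where $U$ is bounded and centered and $\E|U'|\le\eps$. For a symmetric contraction $M$,
\[
\E\Big|\sum_jM_{jj}(Y_j^2-1)\Big|\le\sqrt{n\,\E U^2}+\eps n,\qquad
\E\Big(\sum_{i\ne j}M_{ij}Y_iY_j\Big)^2\le2\|M\|_\HS^2\le2n.
\]
Hence $\limsup_n\delta_n\le\eps$, and \eqref{eq:Q} holds.

\vskip 1mm
\textbf{Cases (a) and (b):}
Let $\theta_n\in\V_{k,n}$ have columns $\theta_{n,j}$. We claim that, also along subsequences,
\begin{equation}\label{eq:columns}
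\theta_{n,j}\to a_j\text{ for all }j\quad\text{and}\quad\lim_{m\to\infty}\limsup_{n\to\infty}\max_{j>m}|\theta_{n,j}|=0
\qquad\Longrightarrow\qquad\mu_{\theta_n}\to\nu_Y(A),
\end{equation}
where $A$ has the columns $a_j$. Let $A^{[m]}$ be obtained from $A$ by replacing all but the first $m$ columns by $0$. Each $A^{[m]}$ is a contraction, hence so is $A$, and $\nu_Y(A^{[m]})\to\nu_Y(A)$ as $m\to\infty$. Fix $t\in\R^k$ and write $\theta_n^*t=x_n+y_n$, where $x_n$ is supported on the first $m$ coordinates and $y_n$ on the others. We have $|y_n|^2=|t|^2-|x_n|^2$, so by Lemma~\ref{lem:split}(i) the quantity $\varphi_n(x_n)\eee^{-|y_n|^2/2}$ converges to the characteristic function of $\nu_Y(A^{[m]})$ at $t$. It differs from $\widehat{\mu_{\theta_n}}(t)$ by at most $\omega_{|t|}(|t|\max_{j>m}|\theta_{n,j}|)$. Letting $n\to\infty$ and then $m\to\infty$, we obtain \eqref{eq:columns} from Lemma~\ref{lem:split}(ii).

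Given any frames $\theta_n$, we may order their columns by decreasing length without changing $\mu_{\theta_n}$. Then $|\theta_{n,j}|^2\le k/j$, and every subsequence has a further subsequence to which \eqref{eq:columns} applies. So all accumulation points of $(\mu_{\theta_n})$ lie in $\cK_Y$.

Conversely, suppose first that $A=A^{[m]}$. Put $\ell:=\lfloor(n-m)/(2k)\rfloor$. For large $n$ let $W_n\in\V_{k,n-m}$ have rows with disjoint supports, each with $\ell$ entries $(2\ell)^{-1/2}$ and $\ell$ entries $-(2\ell)^{-1/2}$. The frames
\begin{equation}\label{eq:frames}
\theta_n:=\big(a_1,\ldots,a_m,\ (\Id-AA^*)^{1/2}W_n\big)\in\V_{k,n}
\end{equation}
satisfy $\mu_{\theta_n}\to\nu_Y(A)$ by \eqref{eq:columns}. The set of measures whose distance from $\cL_n$ tends to $0$ is closed, so it contains all of $\cK_Y$. Thus $\cL_n\to\cK_Y$.

\vskip 1mm
\textbf{Case (c):}
Put $N:=n+1$, $\mathbf 1:=(1,\ldots,1)\in\R^N$, $\mathbf Y:=(Y_1,\ldots,Y_N)$, and $S:=\sum_{j\le N}(Y_j+1)$. Identify $\R^n$ with $H:=\mathbf 1^\perp$. The vector $(\mathbf Y+\mathbf 1)/S$ is uniform on the standard simplex and has covariance matrix $P_H/(N(N+1))$. We may therefore take
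\[
X^{(n)}=\frac{\sqrt{N(N+1)}}{S}\,P_H\mathbf Y.
\]
The frames in $H$ are the matrices $\theta\in\V_{k,N}$ with $\theta\mathbf 1=0$. The scalar factor above tends to $1$ in probability and $\E|\theta\mathbf Y|^2=k$, so $d(\mu_\theta,\Law(\theta\mathbf Y))\to0$ uniformly over these frames. By case (a), all accumulation points of sequences in $\cL_n$ lie in $\cK_Y$.

For the converse, take $\theta_N$ from \eqref{eq:frames}. The vector $\theta_N\mathbf 1=a_1+\cdots+a_m$ does not depend on $N$, and so $\|\theta_N-\theta_NP_H\|=|\theta_N\mathbf 1|/\sqrt N\to0$. For large $N$, the matrix $\theta_N':=(\theta_NP_H\theta_N^*)^{-1/2}\theta_NP_H$ is thus a frame in $H$, and
\[
d\big(\Law(\theta_N'\mathbf Y),\Law(\theta_N\mathbf Y)\big)\le\|\theta_N'-\theta_N\|\longrightarrow0.
\]
Hence $\mu_{\theta_N'}\to\nu_Y(A)$, and we conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
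By Theorem~\ref{thm:A} and Proposition~\ref{prop:limitset}, the LDP holds with the good rate function $I_{\cK_Y}$. For contractions $A$ and $B$ we have $T_B\nu_Y(A)=\nu_Y(BA)$ and $J(BA)\le J(B)$, so $I_Y\le I_{\cK_Y}$. By the polar decomposition, every contraction $A$ can be written as $BA'$ with $B=(AA^*)^{1/2}$ and a contraction $A'$. Then $\nu_Y(A)=T_B\nu_Y(A')$ and $J(B)=J(A)$, so $I_{\cK_Y}\le I_Y$.

Finally, let $X^{(n)}$ be $1$-symmetric, isotropic, and log-concave, and suppose that an LDP holds. Let $Y$ and $Y'$ be two subsequential limits in distribution of the tight sequence $X_1^{(n)}$. Both are symmetric, isotropic, and log-concave. By Theorem~\ref{thm:A} the sets $\cL_n$ converge, so Proposition~\ref{prop:limitset} along the two subsequences gives $\cK_Y=\cK_{Y'}$. Looking at first marginals, we find $\alpha\in\ell_2$ with $\|\alpha\|_2\le1$ such that $Y$ is distributed as $\sum_j\alpha_jY_j'$ plus an independent Gaussian variable. For even $p\ge4$ this gives $\kappa_p(Y)=\|\alpha\|_p^p\,\kappa_p(Y')$, with a factor in $[0,1]$. The same holds with $Y$ and $Y'$ interchanged, and so $\kappa_p(Y)=\kappa_p(Y')$. Thus $Y$ and $Y'$ have the same moments. Since they have exponential tails, they have the same law, and $X_1^{(n)}$ converges in distribution.
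\end{proof}

\end{document}
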